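# A short proof that henselian fields have proper dense subfields

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-V. Kuhlmann proved that every henselian non-trivially valued field of residue characteristic 0 is algebraic over a proper dense subfield. We give a one-page proof from Hensel's Lemma and Zorn's Lemma, with no case distinction. We also give a short proof of his companion theorem on dense subfields over which the field has prescribed transcendence degree. Both arguments yield stronger statements.

## 1. Introduction

Answering a question of M. Moniri on real closed fields, Kuhlmann proved the following [3, Theorems 1 and 2].

**Theorem 1.** *Every henselian non-trivially valued field $(L,v)$ of residue characteristic $0$ has a proper dense subfield $K$ such that $L|K$ is algebraic.*

**Theorem 2.** *Suppose in addition that the value group $vL$ has no maximal proper convex subgroup. Then for each integer $n\ge 1$ there is a henselian, as well as a non-henselian, dense subfield $K$ with $\operatorname{trdeg} L|K=n$. These subfields can also be chosen with $\operatorname{trdeg} L|K$ infinite.*

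**The known proof.** The only earlier proof I know is that of [3]. It has two cases.

- If $vL$ has a maximal proper convex subgroup, one passes to a coarsening of rank one and presents $L$ as the henselization of a proper subfield [3, Propositions 21–23]. This uses ramification theory, the fundamental inequality, the Lemma of Ostrowski, and the density of a rank one field in its henselization.
- Otherwise, one builds a transfinite chain of fields of representatives for the residue fields of coarsenings of $v$. One then builds a second, perturbed chain that omits an element [3, Proposition 27]. This case also gives Theorem 2.

**What is new.** The main contribution is the proof of Theorem 1 in Section 3. It uses none of the tools just listed and treats all value groups at once. It has two steps.

1. The fixed field $E$ of an explicit involution is not closed, so it has a limit point $a\notin E$.
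2. Any subfield containing $E$ that is maximal among those omitting $a$ is dense.

The only auxiliary result is the continuity of simple roots, which we prove in Section 2.

Section 4 proves Theorem 2 in a stronger form. It suffices that $L$ has infinite transcendence degree, and every cardinal $\kappa\le |L|$ occurs as $\operatorname{trdeg} L|K$. This range is optimal. The range in [3, Proposition 27] is bounded by the cofinality of the chain of proper convex subgroups. Section 5, which is not needed for Theorems 1 and 2, extends Theorem 1 to all perfect henselian non-trivially valued fields.

**Credit.** Subfields maximal with respect to omitting an element are a classical device; see Quigley [6]. Kuhlmann also uses a maximal subfield, for the different property that the valuation extends uniquely to it [3, Proposition 22]. The recursion in Section 4 adapts the construction of dense transcendence bases of ordered fields by Erdős, Gillman and Henriksen [2]; see also [4, §4].

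## 2. Conventions and continuity of roots

Throughout, $v$ is a non-trivial valuation on $L$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. The *balls* $b+c\mathcal O$, with $b\in L$ and $c\in L^\times$, form a basis of a non-discrete field topology. In particular, the closure of a subfield is a subfield.

*Henselian* means that Hensel's Lemma holds [1, Theorem 4.1.3]: if $h\in\mathcal O[X]$ and $u\in\mathcal O$ satisfy $h(u)\in\mathfrak m$ and $h'(u)\notin\mathfrak m$, then $h$ has a root in $u+\mathfrak m$.

The following lemma is standard; compare [5, Theorem 7.4].

**Lemma 3.** *Let $L$ be henselian, and let $f\in L[X]$ have a simple root $b$ in an open set $U\subseteq L$. Then every $g\in L[X]$ of the same degree whose coefficients are close enough to those of $f$ has a root in $U$.*

*Proof.* For $c\in L^\times$ put $g_c(X)=g(b+cX)/(cf'(b))$. For $g=f$ this gives
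$$f_c=X+c\,d_2X^2+\dots+c^{n-1}d_nX^n,$$
where the $d_j$ do not depend on $c$. Fix $c$ so close to $0$ that $b+c\mathcal O\subseteq U$ and $f_c\in X+\mathfrak m[X]$. Since $\mathfrak m$ is open, we also have $g_c\in X+\mathfrak m[X]$ for $g$ close to $f$. By Hensel's Lemma, $g_c$ has a root $z\in\mathfrak m$. Then $b+cz\in U$ is a root of $g$. ∎

## 3. Proof of Theorem 1

**Step 1. There is a subfield $E$, with $L|E$ algebraic, whose closure contains an element $a\notin E$.**

Choose $S\subseteq L^\times$ such that $(vs)_{s\in S}$ is a maximal $\mathbb Z$-linearly independent family in $vL$. Let $M$ be the multiplicative group generated by $S$. Every element of $vL$ has a positive integer multiple in $vM$, so $M$ has elements arbitrarily close to $0$. In particular $S\neq\emptyset$.

Distinct monomials in $S$ have distinct values, and $v$ is trivial on $\mathbb Q$. Hence $S$ is algebraically independent over $\mathbb Q$. Extend it to a transcendence basis $T$ of $L|\mathbb Q$.

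Let $\sigma$ be the involution of $\mathbb Q(T)$ with $\sigma t=1/t$ for all $t\in T$, and let $E$ be its fixed field. Then $[\mathbb Q(T):E]=2$, so $L|E$ is algebraic. Pick $a\in T$. Then $a\notin E$. For $y\in M$ close to $0$, the element
$$\frac{a+y}{1+ay}=\frac{a^{-1}+y^{-1}}{1+a^{-1}y^{-1}}$$
is fixed by $\sigma$, and it tends to $a$ as $y\to0$. So $a$ lies in the closure of $E$.

**Step 2. Enlarging $E$ to a dense subfield.**

By Zorn's Lemma, choose a subfield $K$ of $L$ that is maximal subject to $E\subseteq K$ and $a\notin K$. Then $K\ne L$, and $L|K$ is algebraic. The closure $F$ of $K$ in $L$ is a subfield containing $a$. We show that $F=L$.

Suppose not. Choose $b\in L\setminus F$ of least degree $n$ over $F$, and let $f\in F[X]$ be its minimal polynomial. As the characteristic is $0$, $b$ is a simple root of $f$. The set $L\setminus F$ is open and $K$ is dense in $F$. So by Lemma 3, some $g\in K[X]$ of degree $n$ has a root $x\in L\setminus F$.

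By maximality of $K$ we have $a\in K(x)$. Since $[K(x):K]\le n$, we can write $a=h(x)$ with $h\in K[X]$ of degree less than $n$. Then $x$ is a root of $h-a\in F[X]$, which is non-zero because $a\notin K$. So $x\in L\setminus F$ has degree less than $n$ over $F$, contradicting the choice of $n$. ∎

## 4. Proof of Theorem 2

Under the hypotheses of Theorem 2, the set $S$ of Step 1 is infinite. Otherwise the multiples of $\gamma=\max_{s\in S}|vs|$ would be cofinal in $vL$. No proper convex subgroup would then contain $\gamma$, so the union of all proper convex subgroups would be a maximal one.

Thus $\operatorname{trdeg} L|\mathbb Q$ is infinite, and Theorem 2 is a special case of the following result, which holds in every characteristic.

**Theorem 4.** *Let $(L,v)$ be a non-trivially valued field of infinite transcendence degree over its prime field $P$. For every cardinal $0\le\kappa\le|L|$ there is a dense non-henselian subfield $K$ with $\operatorname{trdeg} L|K=\kappa$. If $L$ is henselian, there is also a dense henselian subfield with this property.*

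*Proof.* Put $\lambda=|L|$. Since $P$ is countable, $\lambda=\operatorname{trdeg} L|P$.

A subfield containing a ball $b+c\mathcal O$ contains $b$ and $c$, hence $\mathcal O$, and so equals $L$. Therefore, if $A\subseteq L$ and $|A|<\lambda$, every ball contains an element transcendental over $P(A)$.

List the balls as $(B_i)_{i<\lambda}$, allowing repetitions. Recursively choose $x_i\in B_i$ and then $y_i\in B_i$, each transcendental over the field generated by all earlier choices. Extend the set of all $x_i$ and $y_i$ to a transcendence basis of $L|P$. Delete $\kappa$ of the $y_i$, and let $K$ be the field generated by the rest of the basis. Then $\operatorname{trdeg} L|K=\kappa$, and $K$ is dense because it contains every $x_i$.

Some $x=x_i$ lies in $\mathfrak m$, and $K=k(x)$ for a subfield $k$ over which $x$ is transcendental. If $K$ were henselian, it would contain an element $r$ with $r^2+r=x$. Being integral over $k[x]$, this $r$ would lie in $k[x]$, which is impossible by degree. So $K$ is not henselian.

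If $L$ is henselian, then so is the relative algebraic closure $K'$ of $K$ in $L$, because every root in $L$ of a non-zero polynomial over $K'$ lies in $K'$. This field is dense, and $\operatorname{trdeg} L|K'=\kappa$. ∎

## 5. Other characteristics

**Theorem 5.** *Every perfect henselian non-trivially valued field $L$ is algebraic over a proper dense subfield. In particular, this holds whenever $\operatorname{char}L=0$, whatever the residue characteristic.*

*Proof.* By Theorem 1 we may assume that the residue characteristic is $p>0$.

*Suppose $\operatorname{char}L=p$.* Step 1 holds with $\mathbb F_p$ in place of $\mathbb Q$, and $a$ is separable over $E$. Choose $K$ as in Step 2. The perfect hull of $K$ lies in $L$. It omits $a$, since $a\notin K$ is separable over $K$. By maximality, $K$ is perfect. Hence $L|F$ is separable, which is all that Step 2 needed from the characteristic.

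*Suppose $\operatorname{char}L=0$.* Step 2 is unchanged, so we only need $E$ and $a$ as in Step 1.

If $v\mathbb Q=\mathbb Z\,vp$ is bounded in $vL$, choose $S$ so that $vp$ and the values $vs$ together form a maximal $\mathbb Z$-linearly independent family. Distinct monomials in $S$ have distinct values modulo $v\mathbb Q$, so $S$ is algebraically independent over $\mathbb Q$. Since $vM+v\mathbb Q$ is cofinal in $vL$ and $v\mathbb Q$ is bounded, $vM$ is cofinal. The rest of Step 1 applies.

If $v\mathbb Q$ is unbounded, then $p^j\to0$. Hensel's Lemma gives $a\in\mathfrak m$ with $a=p+a^2$, and then $va=vp$. Define integers $a_0=0$ and $a_{j+1}=p+a_j^2$, all divisible by $p$. From
$$a-a_{j+1}=(a-a_j)(a+a_j)$$
we get $v(a-a_j)\ge(j+1)\,vp$, so $a_j\to a$. The algebraic number $a$ is not rational, because $X^2-X+p$ has negative discriminant. So we may take $E=\mathbb Q(T)$ for any transcendence basis $T$ of $L|\mathbb Q$. ∎

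Theorem 4 with $\kappa=0$ gives the same conclusion for imperfect henselian fields of infinite transcendence degree. We make no claim about imperfect fields of finite transcendence degree.
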